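# Mott Insulators of SU(N) Fermions at Fixed Filling: Logarithmic Quantum Fluctuations and the Limits of the Chiral Spin Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the square-lattice ${\rm SU}(N)$ Heisenberg antiferromagnet with $m=N/k$ fermions per site. The limit $m\to\infty$ predicts a chiral spin liquid with flux $2\pi/k$, and this prediction has been extrapolated to $m=1$. We prove that the extrapolation fails when $\ln k$ is large compared with $m$. A dressed spinon Fermi sea then has lower energy, by at least order $m\ln k/k^2$ per site, than every state whose spin chirality matches that of the chiral spin liquid to order $1/k^2$. For one atom per site this holds for all sufficiently large $N$. The proof works in the thermodynamic limit and treats the Gutzwiller projection exactly.

---

Alkaline earth atoms in optical lattices realize antiferromagnets with ${\rm SU}(N)$ symmetry [1]. These models lie beyond most analytic methods, so expectations about them rest largely on large-$N$ theory. It is therefore important to know when that theory applies to a system with only a few atoms per site.

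Hermele, Gurarie and Rey [2] considered $m=N/k$ atoms per site and took $m\to\infty$ at fixed $k$. For $5\le k\le10$ they found numerically that the lowest saddle point is a chiral spin liquid (CSL), with flux $\varphi=2\pi/k$ per plaquette. They conjectured the same for all $k\ge5$. Hermele and Gurarie [3] supported this with a comparison of saddle points at large $k$, and proposed it as a prediction for $m=1$, $N=k$.

In this Letter, we compare the CSL with a competitor at finite $m$, with all errors controlled. Quantum fluctuations lower the energy of a spinon Fermi sea by an amount that contains a factor $\ln k$. The flux of the CSL forbids such a gain. As a result, the limits $m\to\infty$ and $k\to\infty$ do not commute.

The Hamiltonian, on a torus of $N_s=L^2$ sites, is
$${\cal H}=J\sum_{\langle \boldsymbol r\boldsymbol r'\rangle}S_{\alpha\beta}(\boldsymbol r)S_{\beta\alpha}(\boldsymbol r'),\qquad J>0 .$$
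We represent each site by $m$ *slots*, each holding one fundamental spin, whose $N$ states we call colors. Slot $i$ sits at $\boldsymbol r_i$. Let $P_{ij}$ be *minus* the exchange of spins $i$ and $j$. Physical states have $P_{ij}=1$ for two slots on the same site. We measure the energy by
$$e=\frac{\langle{\cal H}\rangle}{JN_s}+2m^2=\frac1{N_s}\sum_{\langle ij\rangle}\langle 1-P_{ij}\rangle, \tag{1}$$
where the sum is over slots on neighboring sites. Its ground-state value as $L\to\infty$ is $e_0$. The normalized spin chirality [4] is
$$b_{\boldsymbol r}=m^{-3}\sum_{i,j,l}\mathrm i\,[P_{ij},P_{il}], \tag{2}$$
with $i,j,l$ on the sites $\boldsymbol r$, $\boldsymbol r+\hat x$, $\boldsymbol r+\hat y$. Write $\bar b=N_s^{-1}\sum_{\boldsymbol r}|\langle b_{\boldsymbol r}\rangle|$.

We prove three statements, for all $k$ above some $k_0$ and every $m\ge1$. The constants $k_0$, $c>0$, $C$, and those implied by $O(\cdot)$, do not depend on $m$, $k$ or $L$. First,
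$$e_0\le m^2\varphi-c\,\frac{m\ln k}{k^2}. \tag{3}$$
Second, every state satisfies
$$e\ge m^2\,\bar b . \tag{4}$$
Third, the standard CSL wavefunction, the ${\rm SU}(N)$ Kalmeyer-Laughlin state [5], has
$$e/m^2=\varphi+O(k^{-2}),\qquad \bar b=\varphi+O(k^{-2}). \tag{5}$$

Equation (5) shows that $\bar b$ measures the flux of the CSL even at $m=1$. By Eqs. (3) and (4), any state with $\bar b\ge\varphi-A/k^2$ has
$$e-e_0\ge \frac{m\,(c\ln k-Am)}{k^2}. \tag{6}$$
Hence, for any fixed $A$, **no such state is a ground state once $\ln k>Am/c$**. This is the sense in which we exclude the CSL.

The closest results at finite $m$ are numerical and concern small $k$. Exact diagonalization indicates color order for $N=5$, $m=1$ [6], and variational calculations on the honeycomb lattice favor the $k=6$ CSL only for $m>1$ [7]. Our approach uses the duality between the ${\rm SU}(N)$ antiferromagnet and an ${\rm SU}(N_s/k)$ ferromagnet, recently spelled out for $m=1$ in Ref. [8]. In that picture the CSL is a holomorphic spin texture. Equation (4) is an operator form of the Belavin-Polyakov bound [9]. Douçot, Kovrizhin and Moessner showed that the zero-point energy of holomorphic textures is suppressed [10], and this is the mechanism at work here. Our main tool, the theory of stable polynomials [11], has been applied before to permanents and to projected spin-1/2 states [12].

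*Chirality bound.* For three slots,
$$(1-P_{ij})+(1-P_{il})\ \ge\ \pm\,\mathrm i\,[P_{ij},P_{il}] .$$
This is clear in the two one-dimensional representations of their permutation group. In the two-dimensional one, $P_{ij}=\boldsymbol\sigma\cdot\boldsymbol n$ and $P_{il}=\boldsymbol\sigma\cdot\boldsymbol n'$, with unit vectors obeying $\boldsymbol n\cdot\boldsymbol n'=-1/2$. The difference of the two sides then has eigenvalues $2\pm\sqrt{1+3}\ge0$. Summing over the triples in Eq. (2), with the appropriate sign at each $\boldsymbol r$, gives Eq. (4).

*Projected states.* Let $L$ be a large multiple of $2k$, and set $p=N_s/k$ and $\epsilon=k^{-1/2}$. There are $Np$ slots. Given a vector $v_i\in\mathbb C^p$ for each slot, define a spin state $W(v)$ by its amplitudes
$$W(v)_{\alpha_1\alpha_2\dots}=\det\,[\,\hat e_{\alpha_i}\otimes v_i\,]_{i=1,\dots,Np},$$
where $\hat e_\alpha$ is the standard basis of $\mathbb C^N$. Each nonzero amplitude is, up to sign, a product of $N$ determinants of size $p$, one per color. The state is a singlet and is linear in each $v_i$. The operator $P_{ij}$ interchanges $v_i$ and $v_j$, and $W(gv)=(\det g)^NW(v)$ for any $p\times p$ matrix $g$.

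If $u(\boldsymbol r)\in\mathbb C^p$ lists the values of $p$ orbitals, the choice $v_i=u(\boldsymbol r_i)$ gives their Gutzwiller projection. We call the normalized state $\Psi$. We write $\Psi[v_1,\dots,v_j]$ when the vectors in $j$ specified slots are replaced, keeping the same normalization factor. This notation extends linearly to tensors.

We use two sets of orbitals.

For the Fermi sea, take $p$ nonzero momenta of smallest length, forming a set invariant under $90^\circ$ rotation. Sines and cosines give a real $u$, defined at all points of the plane, with $u(\boldsymbol x)\cdot u(\boldsymbol y)=p^{-1}\sum_{\boldsymbol q}\cos\boldsymbol q\cdot(\boldsymbol x-\boldsymbol y)$.

For the CSL, take $u(z)=e^{-\varphi|z|^2/4}\theta(z)$ with $z=x+\mathrm iy$. The components of $\theta$ are an orthonormal basis of the lowest Landau level. This is the $p$-dimensional space of entire functions invariant under the magnetic translations
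$$\vartheta(z)\mapsto e^{\varphi\bar wz/2-\varphi|w|^2/4}\,\vartheta(z-w),\qquad w\in L\mathbb Z[\mathrm i].$$

In both cases, lattice translations and $90^\circ$ rotations act on $u(\boldsymbol r)$ by unitary matrices, up to site-dependent phases.

To measure changes of a slot vector, let $|v|_*$ be the minimum of $\sum_{\boldsymbol r}|a_{\boldsymbol r}|$ over expansions $v=\sum_{\boldsymbol r} a_{\boldsymbol r}u(\boldsymbol r)$ on lattice sites. Derivatives of order $a$ satisfy
$$|\partial^au|_*\le C_a\epsilon^a\ \ \text{(Fermi sea)},\qquad |\theta^{(a)}(z)|_*\le C_a\epsilon^a\ \ \text{(CSL, }|z|\le\sqrt k). \tag{7}$$
By duality it suffices to bound a linear form $\ell$ with $|\ell(u(\boldsymbol r))|\le1$ on the lattice. Let $Q$ be the maximum of $|\ell(u)|$ over the plane. This function has Lipschitz constant at most $C\epsilon Q$. For the Fermi sea this is Bernstein's inequality, since all momenta are $O(\epsilon)$. For the CSL it is Cauchy's estimate on a disk of radius $\sqrt k$, moved by magnetic translations. Hence $Q\le1+C\epsilon Q$, so $Q\le2$, and the same two inequalities give Eq. (7). Replacing the bound 1 by 0 shows that the $u(\boldsymbol r)$ span $\mathbb C^p$.

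The projection does not vanish. By translation symmetry, the numbers $v_i^\dagger(\sum_jv_jv_j^\dagger)^{-1}v_i$ all equal $1/N$. A subspace of dimension $d$ therefore contains at most $Nd$ of the $v_i$. By Edmonds' theorem [13], this condition allows the vectors to be partitioned into $N$ independent sets, which gives a nonzero amplitude.

The key estimate, uniform in the volume, is
$$\|\Psi[v_1,\dots,v_j]\|\le j^{j/2}\,|v_1|_*\cdots|v_j|_* . \tag{8}$$
To prove it, recall that a real polynomial is *stable* if it has no zero with all variables in the open upper half plane. The polynomial $\det(\sum_ix_iv_iv_i^\dagger)^N$ is stable for any spanning list of vectors. Differentiation, setting a variable to a real value, identifying variables, and discarding all monomials that are not square-free each give a stable polynomial or zero [11]. By the Cauchy-Binet formula, the coefficient of a square-free monomial is $\|W\|^2$ for the corresponding vectors.

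Take two slots holding $u=u(\boldsymbol r)$ and $u'=u(\boldsymbol r')$. Differentiate once in every other variable and set those variables to zero. Up to normalization, the result is
$$\tfrac12\|\Psi[u,u]\|^2x^2+xx'+\tfrac12\|\Psi[u',u']\|^2x'^2 .$$
Stability makes its discriminant nonnegative. Inversion through $(\boldsymbol r+\boldsymbol r')/2$ shows that the two norms are equal, so both are at most 1. This proves Eq. (8) for $j=1$.

For general $j$, append $j$ lattice vectors to the list, and eliminate the unreplaced slots as before. Keep the square-free part, and set the $j$ remaining old variables to 1 and the new ones to $y$. The resulting polynomial has nonnegative coefficients, real roots and constant term 1. It therefore equals $\prod_{l=1}^j(1+\lambda_ly)$ with $\lambda_l\ge0$. Its linear coefficient is at most $j^2$, by the case $j=1$. Its top coefficient, which is the desired squared norm, is then at most $j^j$ by the inequality of arithmetic and geometric means. Linearity gives Eq. (8).

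Suppose that $s$ further slot vectors each change by at most $\eta$ in $|\cdot|_*$, with $s^{3/2}\eta$ small. Expanding in these changes, Eq. (8) shows that $\Psi[v_1,\dots,v_j]$ changes in norm by at most
$$\sum_{l=1}^s(s\eta)^l(j+l)^{(j+l)/2}\prod_i|v_i|_*\le C_j\,s^{3/2}\eta\prod_i|v_i|_* . \tag{9}$$
Equations (7)–(9) allow us to Taylor expand a projected state locally.

*Chiral spin liquid.* Choose one slot on each of the five sites $z_j=0,\pm1,\pm\mathrm i$. Insert $\theta(z_j)=\sum_a\theta_az_j^a$ in these slots, obtaining $\Phi=e^{\varphi}\Psi$. The terms of total degree $d$ have norm $O(\epsilon^d)$.

A $90^\circ$ rotation multiplies $\theta_a$ by $\mathrm i^a$ and permutes the vectors in the remaining slots, up to phases. Terms whose degrees differ modulo 4 are therefore orthogonal.

Let $E_j$ have $\theta_1$ in slot $j$ and $\theta_0$ in the other four. Permutation symmetry gives $\langle E_j,E_l\rangle=\kappa\delta_{jl}+\kappa'$, with $\kappa=O(\epsilon^2)$. For any permutation $\sigma$ of the five slots it follows that
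$$\langle P_\sigma\rangle=1+\kappa\sum_j\bar z_j(z_{\sigma(j)}-z_j)+O(\epsilon^4).$$
Transpositions give $e/m^2=2\kappa+O(\epsilon^4)$, and three-cycles give $|\langle b_{\boldsymbol r}\rangle|=2\kappa+O(\epsilon^4)$.

To find $\kappa$, apply the same selection rule to rotations about the site $z=1$. After magnetic translation to that site, the Taylor coefficients of degree zero and one are proportional to $\theta(1)$ and $\theta'(1)-\frac\varphi2\theta(1)$. Inserting the latter in the slot at $z=1$ thus gives a state orthogonal to $\Phi$. Expanding this condition, and using $\sum_j z_j=0$, gives $\kappa=\frac\varphi2\|\Phi\|^2+O(\epsilon^4)=\frac\varphi2+O(\epsilon^4)$. This proves Eq. (5).

*Fermi sea.* Take neighboring slots holding $u$ and $u'$, and put $t=u\cdot u'$ and $h=\langle1-P_{ij}\rangle$.

The matrix that translates $u(\boldsymbol r)$ by one lattice spacing has trace $pt$. Differentiate $W(gv)=(\det g)^NW(v)$ at $g=1$ in the direction of this matrix, and take the overlap with $\Psi$. The $Np$ resulting terms are equal by symmetry, so
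$$\langle\Psi,\Psi[u,u]\rangle=\langle\Psi,\Psi[u',u']\rangle=t .$$

In a singlet, the reduced state of two spins is ${\rm SU}(N)$ invariant. The probability that they have the same color is therefore
$$\langle1-P_{ij}\rangle/(N+1)\le2/(N+1). \tag{10}$$
When their colors differ, the amplitudes are real and factorize, so the product of the amplitudes of $\Psi[u,u]$ and $\Psi[u',u']$ equals that of $\Psi$ and $P_{ij}\Psi$. When their colors agree, the first product vanishes and the second is $-\Psi^2$. Thus
$$\langle\Psi[u,u],\Psi[u',u']\rangle=1-h+h/(N+1).$$
Combining these facts with Eq. (8) for $j=1$, we find
$$0\le\big\|\Psi[u,u]+\Psi[u',u']-(1+P_{ij})\Psi\big\|^2\le8(1-t)-4h+\frac{2h}{N+1}.$$
That is,
$$h\le2(1-t)\Big(1+\frac1{2N+1}\Big). \tag{11}$$

As $L\to\infty$ the momenta fill the disk $q^2\le2\varphi$, and $4(1-t)=\varphi-\varphi^2/12+O(\varphi^3)$. For large $k$, the projected Fermi sea therefore has
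$$e=2m^2h\le m^2\varphi+\frac{\pi m-3m^2}{k^2}. \tag{12}$$
This already proves Eq. (3) if $m\ge\ln k$. Equation (3) also follows at once if $h\le\varphi/4$. From now on we assume $m<\ln k$ and $h>\varphi/4$, and $o(\cdot)$ refers to $k\to\infty$.

*Logarithmic energy gain.* We now lower the energy of the Fermi sea with local unitaries. Let $R$ be the largest odd integer not exceeding $k^{1/40}$. Take $L$ divisible by $R+2$, and tile the torus with squares of side $R+2$.

Consider the square centered at the origin. Let $B$ be its set of $s=m(R+2)^2$ slots, and let $I\subset B$ be the slots of the inner $R\times R$ square. Put $H_B=\sum_{\langle ij\rangle\subset B}(1-P_{ij})$. We apply a unitary $U$ built from permutations of $I$, and its translates in the other squares. No bond touches two inner squares, so $e$ changes by exactly
$$\langle K\rangle/(R+2)^2,\qquad K=U^\dagger H_BU-H_B .$$

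Permutations of $B$ act on functions $F(i,j)$ of unordered pairs of distinct slots, which we give the usual $\ell^2$ product. This representation has three inequivalent irreducible parts. Two of them occur already in functions of a single slot. The third consists of the functions with vanishing row sums, $\sum_jF(i,j)=0$.

Let $X$ be the functions with vanishing row sums that are supported on pairs in $I$. This is an irreducible representation of the permutations of $I$. For a nonzero $f\in X$, let $U$ be the element of their group algebra that acts on $X$ as the reflection $f\to-f$, and as the identity in all other irreducible representations. We will choose $f$ invariant under on-site permutations, so that $U$ preserves physical states. It will also be invariant under $90^\circ$ rotation.

Put $u_0=u(0)$ and $u_\mu=\partial_\mu u(0)$, and expand $\Psi$ in the positions of all slots of $B$. By Eqs. (7)–(9), the second-order term has norm $O((sR\epsilon)^2)$ and the remainder after it has norm $O((sR\epsilon)^3)$.

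The representation $X$ occurs neither in functions of one slot nor in antisymmetric functions of two slots, so $K$ annihilates all such terms. This removes the zeroth and first orders. At second order it leaves only the symmetric part of
$$\sum_{i<j}r_i^\mu r_j^\nu\,\Psi_B[u_\mu,u_\nu],$$
where the subscript $B$ means that all other slots of $B$ hold $u_0$.

The traceless part of $r_i^\mu r_j^\nu$ is odd under $90^\circ$ rotation, and so is its image under $H_B$. Both are orthogonal to $f$, so $K$ annihilates this part too. What remains is $F(i,j)=\boldsymbol r_i\cdot\boldsymbol r_j$, multiplying the tensor $\frac12\sum_\mu u_\mu\otimes u_\mu$. Schur's lemma now gives
$$\langle K\rangle=\Gamma\,\langle F,KF\rangle+O\big(m^2R^2(sR\epsilon)^5\big). \tag{13}$$
The error is $O(m^7R^{17}\epsilon^5)=o(R^2\epsilon^4)$.

The weight $\Gamma$ is the ratio of the squared norm of the state to that of the pair function, for any function with vanishing row sums. Take the function equal to $+1$ on the pairs $\{1,3\},\{2,4\}$ and $-1$ on $\{1,4\},\{2,3\}$. With $v\wedge v'=v\otimes v'-v'\otimes v$, this gives
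$$16\,\Gamma=\Big\|\sum_\mu\Psi_B[u_\mu\wedge u_0,\ u_\mu\wedge u_0]\Big\|^2 . \tag{14}$$
We show below that $\Gamma\ge\epsilon^4/2000$.

We arrange that $UF=F+f$, so that
$$\langle F,KF\rangle=2\langle f,H_BF\rangle+\langle f,H_Bf\rangle . \tag{15}$$
On pair functions, $H_B$ is the lattice Laplacian for two particles that cannot occupy the same slot. The function $F$ is harmonic in each argument. On pairs in $I$, only the excluded hops therefore contribute to $H_BF$. It equals $|\boldsymbol r_i-\boldsymbol r_j|^2=1$ for neighboring slots, and zero otherwise.

Set $\rho=R^{1/4}$, and begin with the function
$$f_0(i,j)=-\frac1{\pi m}\,\ln_+\frac{\rho}{\max(1,|\boldsymbol r_i-\boldsymbol r_j|)}$$
on pairs in $I$, extended by zero. Here $\ln_+$ is the positive part of $\ln$. There are $2m^2R(R-1)$ neighboring pairs, so
$$\langle f_0,H_BF\rangle=-\frac2\pi\,mR(R-1)\ln\rho .$$
Each hop of one particle across a bond, with the site of the other fixed, occurs at most $m^3$ times. The squared lattice gradient of the truncated logarithm sums to $2\pi\ln\rho+O(1)$. The jump at the edge of $I$ adds $O(mR\rho^2\ln^2\rho)$. Hence
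$$\langle f_0,H_Bf_0\rangle\le\frac2\pi\,mR^2\ln\rho+O(mR^2).$$

It remains to correct $f_0$ so that $f\in X$ and $UF=F+f$. Let $\Pi$ be the orthogonal projection onto $X$, and let $G=\Pi F$. Define $f$ by
$$G+f=\frac{\|G\|}{\|G+\Pi f_0\|}\,(G+\Pi f_0).$$
Then $\|G+f\|=\|G\|$, so the reflection in $f$ sends $F$ to $F+f$. This $f$ has the required symmetries.

To estimate the correction, note that a function on the pairs of $I$ with row sums $\sigma_i$ has squared distance at most $\sum_i\sigma_i^2/(|I|-2)$ from $X$. The row sums are $O(\rho^2)$ for $f_0$, and $-|\boldsymbol r_i|^2$ for $F$ restricted to $I$. Direct summation then gives
$$\|\Pi f_0-f_0\|=O(\rho^2),\qquad \|f_0\|=O(R\rho),$$
$$\|G\|\ge c\,mR^4,\qquad \langle G,f_0\rangle=O(mR^4\rho^2).$$
It follows that $\|f-f_0\|=O(\rho^2)$. On pair functions $\|H_B\|\le16m$, and the restriction of $H_BF$ to $I$ has norm $O(mR)$. Replacing $f_0$ by $f$ thus changes Eq. (15) by only $O(mR\rho^3)$. We conclude that
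$$\langle F,KF\rangle\le-\frac{m}{2\pi}R^2\ln R+O(mR^2). \tag{16}$$
Equations (12), (13) and (16), together with the lower bound on $\Gamma$, prove Eq. (3).

*Weight of the pair component.* We must show that Gutzwiller projection does not suppress $\Gamma$. Fix a small constant $\delta$, and let $D=\lfloor\delta\sqrt k\rfloor$. The constants in this section do not depend on $\delta$.

Because permutations are unitary, $\|\Psi[v_1,\dots,v_j]\|$ depends only on which vectors are inserted and which are removed. By Eq. (9), moving up to four insertions among slots within distance $2D$ of the origin changes this norm by $O(\delta)\prod_i|v_i|_*$.

Take slots $i,j$ in this region with $\boldsymbol r_j-\boldsymbol r_i=D\hat x$. Then
$$u(\boldsymbol r_i)\wedge u(\boldsymbol r_j)=D\,u_0\wedge u_1+O(\delta^2).$$
Comparing with a neighboring pair gives $\|(1-P_{ij})\Psi\|=D\sqrt{2h}+O(\delta^2)$. Since $h>\pi\epsilon^2/2$, we obtain $\langle1-P_{ij}\rangle\ge\delta^2$ for small $\delta$ and large $k$.

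Let $\mathbb E$ denote the average over color configurations with probability $\Psi^2$. On such configurations, define the real amplitude ratios $w=P_{ij}\Psi/\Psi$ and
$$\xi^\mu=\Psi\big[\partial_\mu u(\boldsymbol r_i)\otimes u(\boldsymbol r_j)-u(\boldsymbol r_i)\otimes\partial_\mu u(\boldsymbol r_j)\big]\big/\Psi .$$
Taylor expansion gives $\mathbb E(w-1-D\xi^1)^2=O(\delta^4)$. Pairing each configuration with its image under the exchange gives
$$\langle1-P_{ij}\rangle=\mathbb E\,\frac{(1-w)^2}{1+w^2}\le\mathbb E\min\{2,(1-w)^2\}.$$
Define the truncated vector $\boldsymbol\zeta=\boldsymbol\xi\min\{1,1/(D|\boldsymbol\xi|)\}$. The preceding estimates imply $\delta^2\le4D^2\,\mathbb E|\boldsymbol\zeta|^2+O(\delta^4)$, and hence $\mathbb E|\boldsymbol\zeta|^2\ge\epsilon^2/5$.

Now take $M=\lceil\delta^{-5}\rceil$ disjoint pairs of this kind, labeled by $a$. Any vectors in the plane satisfy
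$$\sum_{a,a'}(\boldsymbol\zeta_a\cdot\boldsymbol\zeta_{a'})^2\ge\tfrac12\Big(\sum_a|\boldsymbol\zeta_a|^2\Big)^2 .$$
The right side has expectation at least $M^2\epsilon^4/50$. The diagonal terms on the left total at most $M/D^4\le2\delta M^2\epsilon^4$. For small $\delta$, some $a\ne a'$ therefore has $\mathbb E(\boldsymbol\zeta_a\cdot\boldsymbol\zeta_{a'})^2\ge\epsilon^4/60$.

By Eq. (10), configurations in which two of these four slots share a color contribute only $O(1/ND^4)=o(\epsilon^4)$. On all other configurations the amplitudes factorize. Inserting the tensors that define $\xi_a^\mu$ and $\xi_{a'}^\mu$, and summing over $\mu$, then gives the amplitude $(\boldsymbol\xi_a\cdot\boldsymbol\xi_{a'})\Psi$. The resulting state has norm at least $\epsilon^2/8$.

Each of the two tensors differs from $u_\mu\wedge u_0$ by $O(\delta\epsilon)$. We make this replacement, move the insertions into $B$, and use Eq. (9) to put $u_0$ in the other slots of $B$. Equation (14) becomes
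$$4\sqrt\Gamma\ge\epsilon^2\big(\tfrac18-O(\delta)-o(1)\big).$$
Fixing $\delta$ small enough gives $\Gamma\ge\epsilon^4/2000$, which completes the proof.

*Competition between the two states.* The same construction gains no logarithm when applied to the CSL. There the pair term is $z_iz_j\,\theta_1\otimes\theta_1$. Equation (13) holds with $F=z_iz_j$ and a weight $O(\epsilon^4)$, for any unitary on $X$ that commutes with on-site permutations.

The source $H_BF=(z_i-z_j)^2$ is now $+1$ on horizontal bonds and $-1$ on vertical bonds. Its overlap with $f=UF-F$ is a sum of differences $f(z,z+1)-f(z,z+\mathrm i)$. Each difference is a sum of two lattice gradients, taken through $z+1+\mathrm i$. The Cauchy-Schwarz inequality gives
$$|\langle f,H_BF\rangle|^2\le CmR^2\langle f,H_Bf\rangle ,$$
so the gain is at most $O(m/k^2)$ per site. The Fermi sea creates pairs in an $s$-wave, which has a logarithmic response in two dimensions. The CSL creates them only in a $d$-wave.

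We have not optimized the constants. A heuristic estimate, which is not part of the proof, suggests their true size. Take $\Gamma=\varphi^2/8$, its value for an unprojected product of slot vectors, and extend $\rho$ to the spinon spacing $\sqrt k$. The gain is then $m\varphi^2\ln k/8\pi$ per site. At $m=\infty$ and large $k$, the CSL lies below the Fermi sea by $m^2\varphi^2/24$. These balance at
$$\ln k\approx\pi m/3 ,$$
up to an undetermined additive constant.

Our results do not conflict with the conjecture of Ref. [2] for $m\to\infty$ at fixed $k$. They do not identify the true ground state, and $k_0$ is too large for them to decide the experimental range $N\le10$. Nor do they exclude a topologically ordered state whose chirality falls short of $\varphi$ by order $\ln k/(mk^2)$ or more. Equation (4) does hold for every $N$, $m$ and temperature, so a measurement of nearest-neighbor spin correlations bounds the chirality that a sample can have.

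In summary, we obtained volume-independent estimates for Gutzwiller-projected ${\rm SU}(N)$ states, and used them to go beyond the large-$N$ limit. At large $k$, a chiral spin liquid whose chirality is $2\pi/k+O(k^{-2})$ can be the ground state only if the number of atoms per site grows at least as fast as $\ln k$.

---

[1] A. V. Gorshkov *et al.*, Nature Phys. **6**, 289 (2010).

[2] M. Hermele, V. Gurarie and A. M. Rey, Phys. Rev. Lett. **103**, 135301 (2009).

[3] M. Hermele and V. Gurarie, Phys. Rev. B **84**, 174441 (2011).

[4] X.-G. Wen, F. Wilczek and A. Zee, Phys. Rev. B **39**, 11413 (1989).

[5] V. Kalmeyer and R. B. Laughlin, Phys. Rev. Lett. **59**, 2095 (1987); H.-H. Tu, A. E. B. Nielsen and G. Sierra, arXiv:1405.2950.

[6] P. Nataf and F. Mila, Phys. Rev. Lett. **113**, 127204 (2014).

[7] J. Dufour and F. Mila, arXiv:1607.05227.

[8] S. Gozel and P. Nataf, arXiv:2610.15162.

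[9] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

[10] B. Douçot, D. L. Kovrizhin and R. Moessner, arXiv:1601.04645 and arXiv:1808.06783.

[11] Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004); D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).

[12] L. Gurvits, Electron. J. Combin. **15**, R66 (2008); *Gutzwiller projection of spin-1/2 free-fermion states: Lee-Yang zeros, defect-gas field theory, and phase classification*, arXiv:2612.24724.

[13] J. Edmonds, J. Res. Nat. Bur. Standards **69B**, 67 (1965).
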